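\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Pfin}{\mathsf{P}_{\mathsf f}}
\newcommand{\oor}{\mathbin{\mathsf{or}}}
\newcommand{\lift}[1]{\mathrel{\widehat{#1}}}
\newcommand{\later}{\mathop{\triangleright}\nolimits}
\newcommand{\eval}{\operatorname{\mathsf{eval}}}
\newcommand{\now}{\operatorname{\mathsf{now}}}
\newcommand{\step}{\operatorname{\mathsf{step}}}
\newcommand{\pure}{\operatorname{\mathsf{pure}}}
\newcommand{\bind}{\mathbin{\texttt{>{}>=}}}
\newcommand{\bindL}{\mathbin{\texttt{>{}>=}_{\mathsf L}}}

\title{A One-Rule Congruence Proof for\\ Applicative May- and Must-Similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
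\maketitle

\begin{abstract}
Applicative similarity is a coinductive preorder for comparing higher-order programs.
M{\o}gelberg and Vezzosi used two guarded recursive powerdomains to prove that it is a
congruence, for both may- and must-convergence, in the untyped call-by-value lambda calculus
with finite non-determinism. The standard operational route to such results is Howe's method.

We give a proof that is simpler than both. It uses a variant of Howe's relation that is
defined on closed terms only, by a single rule. The reflexivity and substitutivity lemmas of
Howe's method are then replaced by unfolding this rule. What remains is one induction on
evaluation, which covers may and must together. The proof is constructive, and is valid both
in set theory and in Clocked Cubical Type Theory.
\end{abstract}

\section{Introduction}

Applicative similarity~\cite{Abramsky} compares two functions by applying them to the
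\emph{same} argument. To use it inside larger programs one must know that it is a congruence,
and in particular that a function maps \emph{similar} arguments to similar results. The
definition gives no direct access to this property, so congruence proofs go through a model
or an auxiliary relation.

M{\o}gelberg and Vezzosi~\cite[Theorems~2 and~3]{MV} prove that may-similarity and
must-similarity are congruences for the call-by-value lambda calculus with binary choice.
Working in Clocked Cubical Type Theory (CCTT), they construct a powerdomain for each notion of
convergence, solve a domain equation, prove the resulting model sound, and relate it to the
syntax by a logical relation. This paper proves the same two theorems directly from the
evaluation rules.

\subsection{Howe's method on closed terms}

The simplest earlier proof that we know of is by Howe's
method~\cite{Howe89,Howe96,PittsHowe}. In its usual form, it extends similarity to open terms
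and builds from this a second relation on open terms, with a rule for each term constructor.
Three inductions follow. The first, on terms, shows that the new relation is reflexive. The
second, on the relation, shows that substituting related terms into related terms gives related
terms. This one goes under binders, and needs weakening and the closure of open similarity
under open substitutions. The third, on evaluation, shows that the closed part of the relation
is a simulation. The conclusion is then lifted back to open terms.

Only the third induction is needed. Similarity is preserved by abstraction almost by
definition, so the auxiliary relation does not have to relate open terms. We use instead the
relation on closed terms generated by the rule
\[
  \frac{\sigma \preceq \tau \qquad P\tau \le N}{P\sigma \preceq N}
  \qquad (P \text{ not a variable})
\]
where $\le$ is similarity and $\sigma,\tau$ substitute closed terms for variables. The rule
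treats a whole term $P$ in one step, and the same $P$ stands on both sides. Reflexivity is the
case of empty substitutions. A $\beta$-step just adds one entry to $\sigma$ and one to $\tau$,
so there is no substitution to push through a derivation. We never argue by induction on
$\preceq$, and the only fact about binding that we use is the identity~\eqref{eq:beta} below.

\subsection{Related work}

The closest earlier work is Howe's~\cite{Howe89,Howe96}. Composing with similarity on the
right, and proving the result a simulation by induction on evaluation, are his ideas. His
method was applied to may- and must-similarity by Lassen~\cite{Lassen} and by Lassen and
Pitcher~\cite{LP}. It has been generalised to algebraic effects~\cite{DGL,SV} and to
categorical rule formats~\cite{HL,UTGMS}. Momigliano et al.~\cite{MPT} discuss the reasoning
about open terms that it requires in a proof assistant. The denotational proof of~\cite{MV}
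adapts an argument of Pitts~\cite{PittsNote}.

Relating two instances of one term is also an old idea. It is used in direct proofs of context
lemmas for call-by-name calculi~\cite{Milner,AO}, and as the context closure in logical
bisimulations~\cite{SKS,KM}, where its stability under $\beta$-steps is a standard observation.
Logical bisimulations, however, test functions on related arguments by definition. Our
contribution is to nest the context closure and Howe's composition in one recursive rule, which
proves congruence for the unmodified definition of similarity. We have not found this
formulation in the literature.

\subsection{Overview}

Section~\ref{sec:sim} fixes the calculus and the two similarities.
Section~\ref{sec:cong} contains the whole congruence proof. In~\cite{MV} the greatest
simulation is encoded using clocks. So that nothing depends on the lemmas of that paper,
Section~\ref{sec:clocks} checks that the encoding is correct. A reader who takes the usual
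definition of similarity can skip it. Section~\ref{sec:concl} concludes.

\section{Applicative may- and must-simulation}
\label{sec:sim}

Terms, taken up to renaming of bound variables, are given by
\[
  M, N, P ::= x \mid \lambda x.M \mid M\,N \mid M \oor N .
\]
A \emph{value} is a closed abstraction. The letters $F,G,V,W$ range over the set $\Val$ of
values, and $X,Y,Z$ over the set $\Pfin(\Val)$ of non-empty finite sets of values. For
$F=\lambda x.M$ we write $F\cdot V$ for $M[V/x]$.

A \emph{substitution} is a finite map from variables to closed terms. The notation $P\sigma$
presupposes that $\sigma$ is defined on the free variables of $P$. Writing $(\sigma,V/x)$ for
$\sigma$ updated to send $x$ to $V$, we have
\begin{equation}\label{eq:beta}
  ((\lambda x.P)\sigma)\cdot V = P(\sigma,V/x).
\end{equation}

Evaluation $M\Downarrow X$ of closed terms is defined inductively by the rules
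\[
  \frac{}{V\Downarrow\{V\}}
  \qquad\qquad
  \frac{M_1\Downarrow X_1 \qquad M_2\Downarrow X_2 \qquad
        \forall F\in X_1,\,V\in X_2.\ F\cdot V\Downarrow Z_{F,V}}
       {M_1\,M_2\Downarrow \bigcup_{F\in X_1,\,V\in X_2} Z_{F,V}}
\]
together with \emph{one} of the following rules for choice:
\[
  \frac{M_i\Downarrow X \qquad i\in\{1,2\}}{M_1\oor M_2\Downarrow X}\ (\text{may})
  \qquad\qquad
  \frac{M_1\Downarrow X_1\qquad M_2\Downarrow X_2}{M_1\oor M_2\Downarrow X_1\cup X_2}\
  (\text{must})
\]
With the must rule, this is the relation $\Downarrow_\Box$ of~\cite{MV}. With the may rule only
singletons are derivable, and erasing the braces gives, rule for rule, the usual may-evaluation
$M\Downarrow_\Diamond V$. From now on we fix either of the two rules.

A relation $R$ on closed terms extends to substitutions and to sets of values. We write
$\sigma\mathrel R\tau$ if $\sigma$ and $\tau$ have the same domain and are pointwise related,
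and we put
\[
  X\lift R Y \iff \forall W\in Y.\ \exists V\in X.\ V\mathrel R W .
\]
It is immediate that, for finite families,
\begin{equation}\label{eq:union}
  (\forall j.\ \exists i.\ X_i\lift R Y_j)
  \quad\text{implies}\quad
  \textstyle\bigcup_i X_i \lift R \bigcup_j Y_j .
\end{equation}

All arguments can be read in set theory or in CCTT. In the latter, relations take values in
propositions and $\exists$ is truncated. We choose witnesses only for finitely many values, or
pairs of values, at a time. This needs no axiom, since equality of terms is decidable and so
such sets can be listed without repetition.

\subsection{Applicative similarity}

\begin{definition}
A relation $R$ on closed terms is a \emph{simulation} if $M\mathrel R N$ and $M\Downarrow X$
imply
\[
  \exists Y.\ N\Downarrow Y \ \wedge\
  \forall G\in Y.\ \exists F\in X.\ \forall V.\ (F\cdot V)\mathrel R (G\cdot V).
\]
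\emph{Similarity}, written $\le$, is the greatest simulation.
\end{definition}

For the must rule, these are the applicative must-simulations of~\cite{MV}. For the may rule,
$X$ and $Y$ are singletons, and these are the applicative may-simulations. In set theory $\le$
exists as the union of all simulations. In CCTT it is provided by
Proposition~\ref{prop:clocks}.

For possibly open terms, $M\le^\circ N$ means that $M\sigma\le N\sigma$ for all admissible
$\sigma$. In~\cite{MV} the admissible substitutions are those by values in the may case, and
those by arbitrary closed terms in the must case. Our proof allows either convention in either
case.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The relation $\le$ is reflexive and transitive.
\item $F\le G$ if and only if $F\cdot V\le G\cdot V$ for all $V$.
\item If $M\le N$ and $M\Downarrow X$, then $N\Downarrow Y$ for some $Y$ with $X\lift\le Y$.
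\end{enumerate}
\end{lemma}

\begin{proof}
The identity is a simulation, and so is the composite of two simulations. This gives~(1).
A value evaluates only to its own singleton, which gives `only if' in~(2). For `if', the
relation $\le$ with the pair $(F,G)$ added is a simulation. Item~(3) is the simulation
condition rewritten using~(2).
\end{proof}

\section{Relating closed terms}
\label{sec:cong}

We want to show that $\sigma\le\tau$ implies $P\sigma\le P\tau$, by comparing the evaluations
of the two terms. When an application is evaluated, the arguments computed on the two sides are
added to $\sigma$ and $\tau$. These arguments are known to be related only by the relation
under construction, so the substitutions must be related recursively.

\begin{definition}\label{def:rel}
Let $\preceq$ be the least relation on closed terms such that $P\sigma\preceq N$ whenever $P$
is not a variable, $\sigma\preceq\tau$ and $P\tau\le N$.
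\end{definition}

Every instance $M\preceq N$ can thus be \emph{unfolded}: we have $M=P\sigma$ with
$\sigma\preceq\tau$ and $P\tau\le N$, where $P$ has the same outermost constructor as $M$. This
is the purpose of the restriction on $P$. When applying the rule, the restriction can be
ignored.

\begin{lemma}\label{lem:rule}
For every term $P$, if $\sigma\preceq\tau$ and $P\tau\le N$ then $P\sigma\preceq N$.
\end{lemma}

\begin{proof}
Only the case $P=x$ needs an argument. Unfolding $\sigma(x)\preceq\tau(x)$ gives
$\sigma(x)=P'\sigma'$ with $P'$ not a variable, $\sigma'\preceq\tau'$ and
$P'\tau'\le\tau(x)\le N$. By transitivity of $\le$, Definition~\ref{def:rel} applies to $P'$.
\end{proof}

Taking $P$ closed and the substitutions empty, taking $P$ a variable, and taking $N=P\tau$
gives, respectively,
\begin{align}
  M\le N &\implies M\preceq N, \label{eq:incl}\\
  M\preceq M'\le N &\implies M\preceq N, \label{eq:right}\\
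  \sigma\preceq\tau &\implies P\sigma\preceq P\tau. \label{eq:inst}
\end{align}

\begin{lemma}\label{lem:beta}
If $F\preceq G$ and $V\preceq W$, then $F\cdot V\preceq G\cdot W$.
\end{lemma}

\begin{proof}
Unfolding gives $F=(\lambda x.P)\sigma$ with $\sigma\preceq\tau$ and
$(\lambda x.P)\tau\le G$. By~\eqref{eq:beta} and Lemma~\ref{lem:basic}(2),
\[
  F\cdot V=P(\sigma,V/x), \qquad (\sigma,V/x)\preceq(\tau,W/x), \qquad
  P(\tau,W/x)\le G\cdot W .
\]
Now apply Lemma~\ref{lem:rule}.
\end{proof}

\begin{lemma}\label{lem:key}
If $M\Downarrow X$ and $M\preceq N$, then $N\Downarrow Y$ for some $Y$ with $X\lift\preceq Y$.
\end{lemma}

\begin{proof}
We use induction on the derivation of $M\Downarrow X$, for all $N$ at once. Unfolding gives
$M=P\sigma$ with $P$ not a variable, $\sigma\preceq\tau$ and $P\tau\le N$. By
Lemma~\ref{lem:basic}(3) and~\eqref{eq:right}, it suffices to find $Y$ with
$P\tau\Downarrow Y$ and $X\lift\preceq Y$.

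If $P$ is an abstraction, then $X=\{P\sigma\}$. Take $Y=\{P\tau\}$ and use~\eqref{eq:inst}.

Otherwise $P$ is $P_1\oor P_2$ or $P_1\,P_2$. By~\eqref{eq:inst} we have
$P_i\sigma\preceq P_i\tau$. So for each premise $P_i\sigma\Downarrow X_i$ of the last rule, the
induction hypothesis gives $P_i\tau\Downarrow Y_i$ with $X_i\lift\preceq Y_i$.

For choice, apply the same rule to these evaluations and use~\eqref{eq:union}.

For application, the remaining premises are $F\cdot V\Downarrow Z_{F,V}$ for $F\in X_1$ and
$V\in X_2$, and $X=\bigcup Z_{F,V}$. Given $G\in Y_1$ and $W\in Y_2$, choose $F\in X_1$ and
$V\in X_2$ with $F\preceq G$ and $V\preceq W$. Then $F\cdot V\preceq G\cdot W$ by
Lemma~\ref{lem:beta}, so the induction hypothesis gives $G\cdot W\Downarrow Z'_{G,W}$ with
$Z_{F,V}\lift\preceq Z'_{G,W}$. Put $Y=\bigcup Z'_{G,W}$. Then $P\tau\Downarrow Y$ by the rule
for application, and $X\lift\preceq Y$ by~\eqref{eq:union}.
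\end{proof}

\begin{theorem}\label{thm:main}
May-similarity and must-similarity are congruences: for all possibly open terms $M,N$ and every
context $C[-]$, which may capture variables, $M\le^\circ N$ implies $C[M]\le^\circ C[N]$.
\end{theorem}

\begin{proof}
We have $V\preceq V$ by~\eqref{eq:incl}, so by Lemma~\ref{lem:beta}, $F\preceq G$ implies
$F\cdot V\preceq G\cdot V$ for all $V$. Lemma~\ref{lem:key} therefore shows that $\preceq$ is a
simulation. Hence it is contained in $\le$, and by~\eqref{eq:incl} the two relations are equal.
Now~\eqref{eq:inst} reads
\[
  \sigma\le\tau\implies P\sigma\le P\tau .
\]
Taking $P=x\,y$ and $P=x\oor y$ shows that application and choice preserve $\le$. They commute
with substitution, so they preserve $\le^\circ$.

For abstraction, let $M\le^\circ N$ and let $\sigma$ be admissible. For every $V$ the
substitution $(\sigma,V/x)$ is admissible, so $M(\sigma,V/x)\le N(\sigma,V/x)$.
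By~\eqref{eq:beta} and Lemma~\ref{lem:basic}(2), $(\lambda x.M)\sigma\le(\lambda x.N)\sigma$.

Thus $\le^\circ$ is reflexive and preserved by every term constructor, and hence by every
context.
\end{proof}

\section{Similarity in clocked cubical type theory}
\label{sec:clocks}

The proof above uses only that $\le$ is a simulation containing every simulation. We now check
that the clocked relations of~\cite{MV} have this property. This is stated there as Lemmas~3
and~8. It concerns only the encoding, and is independent of Section~\ref{sec:cong}.

Write $\later$ for the delay modality on a clock $\kappa$. We use the following facts about
CCTT with a clock constant~\cite{KMV}.
\begin{itemize}
\item \emph{Guarded recursion.} To prove $A$ one may assume $\later A$.
\item \emph{Forcing.} $\forall\kappa.\later A$ implies $\forall\kappa.A$. If $\kappa$ is not
  free in $A$, then $\forall\kappa.A$ implies $A$.
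\item \emph{Commutation.} If $B$ is $\Val$ or $\Pfin(\Val)$, then
  $\forall\kappa.\,\exists b:B.\,A$ implies $\exists b:B.\,\forall\kappa.\,A$. This holds
  because $\forall\kappa$ commutes with truncation and $B\to\forall\kappa.B$ is an equivalence.
\end{itemize}

\subsection{Guarded evaluation}

We first recall the definitions of~\cite{MV}. Closed terms are evaluated in a type $T$ with
operations $\pure:\Val\to T$, $\step:\later T\to T$, a semilattice operation $\cup$, and a bind
operation. Writing $\delta\,a$ for $\step(\lambda\alpha.a)$, where $\alpha$ is a tick on
$\kappa$,
\begin{gather*}
  \eval V=\pure V, \qquad \eval(M\oor N)=\eval M\cup\eval N,\\
  \eval(M\,N)=\eval M\bind\lambda F.\ \eval N\bind\lambda V.\ \delta(\eval(F\cdot V)).
\end{gather*}
Predicates $Q$ on results are lifted to predicates $a\models Q$ on $a:T$. In both cases
$\step a\models Q$ means $\later(\alpha:\kappa).\,(a[\alpha]\models Q)$.

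In the may case $T\simeq\Pfin(\Val+\later T)$, with $\pure$ and $\step$ the two kinds of
singleton. The map $-\bind f$ sends $\pure V$ to $f\,V$ and commutes with $\step$ and $\cup$.
The statement $\pure V\models Q$ means $Q(V)$, and $a\cup b\models Q$ means that $a\models Q$
and $b\models Q$. As before we identify $V$ with $\{V\}$ in this case.

In the must case $T\simeq\Pfin(\Val)+\later T$, with injections $\now$ and $\step$, and
$\pure V=\now\{V\}$. Union is the commutative operation given by
\begin{gather*}
  \now X\cup\now Y=\now(X\cup Y), \qquad
  \step a\cup\now Y=\step(\lambda\alpha.\,a[\alpha]\cup\now Y),\\
  \step a\cup\step b=\step(\lambda\alpha.\,a[\alpha]\cup b[\alpha]).
\end{gather*}
The map $-\bindL g$ sends $\now X$ to $g\,X$ and commutes with $\step$, and $a\bind f$ is
$a\bindL\lambda X.\bigcup_{V\in X}f\,V$. The statement $\now X\models Q$ means $Q(X)$.

\begin{lemma}\label{lem:eval}
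\begin{enumerate}
\item $\eval M\models\lambda X.\,M\Downarrow X$.
\item If $M\Downarrow X$ and $\forall\kappa.\,(\eval M\models Q^\kappa)$, then
  $\forall\kappa.\,Q^\kappa(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Guarded recursion over the defining equations shows that $a\models Q$ is monotone in $Q$. It
also shows that $(a\bind f)\models Q$ is equivalent to $a\models\lambda r.\,(f\,r\models Q)$ in
the may case, and likewise for $\bindL$ in the must case. In the must case, guarded recursion
with a case split into $\now$ and $\step$ further gives
\begin{gather}
  (a\bindL g)\cup(a\bindL h)=a\bindL\lambda Y.\,(g\,Y\cup h\,Y), \label{eq:share}\\
  (a\models Q)\wedge(b\models Q')\implies
  a\cup b\models\lambda Z.\,\exists X,Y.\ Q(X)\wedge Q'(Y)\wedge Z=X\cup Y. \label{eq:par}
\end{gather}
Hence $\eval(M\,N)\models Q$ is equivalent to
\begin{equation}\label{eq:app}
  \eval M\models\lambda X.\Big(\eval N\models\lambda Y.\,
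  \later\big(\textstyle\bigcup_{F\in X,\,V\in Y}\eval(F\cdot V)\models Q\big)\Big).
\end{equation}
In the may case the union has one term. In the must case we have used~\eqref{eq:share} and
$\delta\,a\cup\delta\,b=\delta(a\cup b)$ to move the unions inwards.

For~(1), use guarded recursion and, inside it, induction on the closed term. Values are
immediate. Choice follows from monotonicity, together with~\eqref{eq:par} in the must case. For
$M\,N$, by~\eqref{eq:app}, the induction hypotheses and monotonicity, we may assume
$M\Downarrow X$ and $N\Downarrow Y$, and must show
\[
  \later\big(\textstyle\bigcup_{F\in X,\,V\in Y}\eval(F\cdot V)
  \models\lambda Z.\,M\,N\Downarrow Z\big).
\]
Under $\later$, the guarded hypothesis gives
$\eval(F\cdot V)\models\lambda Z.\,F\cdot V\Downarrow Z$ for all $F,V$. In the must case,
combine these by~\eqref{eq:par} along a listing of $X\times Y$. The rule for application and
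monotonicity conclude.

For~(2) in the may case, use induction on the derivation, for all $Q^\kappa$ at once. Values
and choice are immediate. For an application, start from~\eqref{eq:app}, apply the induction
hypotheses of the first two premises, force, and apply that of the third.

For~(2) in the must case, the defining equations give
\[
  \delta^m(\now X)\cup\delta^n(\now Y)=\delta^{\max(m,n)}(\now(X\cup Y)),
  \qquad
  \delta^n(\now X)\bindL g=\delta^n(g\,X).
\]
By induction on $M\Downarrow X$, there is therefore an $n$ such that
$\eval M=\delta^n(\now X)$ for all $\kappa$. The hypothesis becomes
$\forall\kappa.\later^n Q^\kappa(X)$, and we force $n$ times.
\end{proof}

\subsection{Clocked similarity}

In the present notation, both similarities of~\cite{MV} are defined on closed terms as
$\forall\kappa.\,M\le^\kappa N$, where $M\le^\kappa N$ is given by guarded recursion as
\[
  \eval M\models\lambda X.\ \exists Y.\ N\Downarrow Y\ \wedge\
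  \forall G\in Y.\ \exists F\in X.\ \later(\forall V.\ F\cdot V\le^\kappa G\cdot V).
\]

\begin{proposition}\label{prop:clocks}
The relation $\forall\kappa.\,M\le^\kappa N$ is a simulation and contains every simulation.
\end{proposition}

\begin{proof}
Suppose $\forall\kappa.\,M\le^\kappa N$ and $M\Downarrow X$. By Lemma~\ref{lem:eval}(2),
\[
  \forall\kappa.\ \exists Y.\ N\Downarrow Y\ \wedge\
  \forall G\in Y.\ \exists F\in X.\ \later(\forall V.\ F\cdot V\le^\kappa G\cdot V).
\]
Move $\forall\kappa$ inwards, using commutation at the two existential quantifiers and forcing
at $\later$. The result is the simulation condition.

Next let $R$ be a simulation and $\kappa$ a fresh clock. We prove $R\subseteq{\le^\kappa}$ by
guarded recursion. Let $M\mathrel R N$. By Lemma~\ref{lem:eval}(1) and monotonicity, it
suffices to verify the predicate in the definition of $M\le^\kappa N$ for those $X$ with
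$M\Downarrow X$. The simulation condition for $R$ provides $Y$, and for each $G\in Y$ an
$F\in X$ with $\forall V.\,(F\cdot V)\mathrel R(G\cdot V)$. The guarded hypothesis turns this
into $\later(\forall V.\,F\cdot V\le^\kappa G\cdot V)$.
\end{proof}

On open terms, the relations of~\cite{MV} are
$\forall\kappa.\,\forall\sigma.\,M\sigma\le^\kappa N\sigma$ with $\sigma$ admissible.
Exchanging the two quantifiers gives $\le^\circ$. Theorem~\ref{thm:main} therefore yields
Theorems~2 and~3 of~\cite{MV} exactly as they are stated there.

\section{Conclusion}
\label{sec:concl}

Congruence of may- and must-similarity follows from one relation on closed terms and one
induction on evaluation, and the two cases differ only in which rule for choice is reapplied in
Lemma~\ref{lem:key}. Compared with the denotational proof, this removes the model, its
soundness theorem and the logical relation. Compared with Howe's method, it removes the
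auxiliary relation on open terms and the inductions for its reflexivity and substitutivity.

Definition~\ref{def:rel} and Lemmas~\ref{lem:rule} and~\ref{lem:beta} depend on evaluation only
through the first two items of Lemma~\ref{lem:basic}. It would be interesting to see whether
they also shorten the congruence proofs for general algebraic effects~\cite{DGL,SV}.

\end{document}
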